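\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}_p}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}

\begin{document}

\title{Extraspecial Sylow subgroups force large cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an extraspecial group of order $p^{1+2n}$, where $n\geq 2$ and
$p\geq n+3$. The mod-$p$ cohomology ring of $P$ needs at least
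$(p-n-2)p^{n-1}$ generators, and that of any finite group with Sylow
$p$-subgroup $P$ needs at least $(p-n-2)(p^{n-1}-1)/(p-1)$.
We also characterize the Swan groups of odd order by their universally
stable elements.
\end{abstract}

\maketitle

\section*{Introduction}
A finite $p$-group $P$ is a Swan group~\cite{MP} if $H^*(G)=H^*(N_G(P))$
whenever $P$ is a Sylow $p$-subgroup of a finite group~$G$. Green and
Minh~\cite{GM} proved that the extraspecial groups of order at least $p^5$
are Swan groups. So for these groups $H^*(G)$ is a ring of invariants in
$H^*(P)$, and one wants to know what $H^*(P)$ looks like.
For $p=2$ Quillen~\cite{Quillen} found the answer, and it needs only $2n+1$
generators when $|P|=2^{1+2n}$. For odd $p$ see the survey~\cite{BC},
Leary~\cite{Leary} for $n=1$, and Yagita~\cite{Yagita} for $n=2$. In Leary's
answer the number of generators grows linearly with~$p$.

We show in Theorem~\ref{theorem:main} that no short presentation like
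Quillen's exists when $p\geq n+3$. For $p\geq 2n+4$ the ring $H^*(P)$ needs
at least $p^n/2$ generators, and the number stays large on passing to any
group with Sylow subgroup~$P$. The generators are detected on an infinite
nilpotent group which maps onto~$P$.

Green and Minh also showed that if $P$ is one of the two exceptional
extraspecial groups, then some $\Aut(P)$-invariant Chern class is not
universally stable. Theorem~\ref{theorem:swan} shows that for odd $p$ this
happens for every $p$-group which is not a Swan group.

These results fall short of the main problem in the subject: we do not
determine $H^*(P)$, or its Poincar\'e series.
Embedding $P$ in a group with circle centre is the method of~\cite{Leary},
and the coaction of the centre is used as in Broto and Henn~\cite{BH}.
The differential in Lemma~\ref{lemma:low} is well known, as is the use of
transfers from abelian subgroups: see \cite{BC,GM:transfer,TY}. What is new
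is the proof that these transfers are indecomposable.

Throughout, $p$ is odd and $H^*(G)$ means $H^*(BG,\f)$.

\section{Extraspecial $p$-groups}
Until Theorem~\ref{theorem:swan}, the group $P$ is extraspecial of order
$p^{1+2n}$ and of either exponent, with $n\geq2$ and $p\geq n+3$.
Let $Z$ be its centre and $V=P/Z$. Identify $Z$ with the $p$th roots of
unity in the circle group~$T$. Let $t$ be the standard generator of
$H^2(BT,\z)$, let $u\in H^2(Z)$ be its image, and choose
$\lambda_0\in H^1(Z)$ with $\beta\lambda_0=u$.

The maximal elementary abelian subgroups $A$ of $P$ are the preimages of the
Lagrangian subspaces of $V$ on which the $p$th power map vanishes. So
$|A|=p^{n+1}$. There are $\prod_{i=1}^n(p^i+1)$ of them in exponent $p$, and
$\prod_{i=1}^{n-1}(p^i+1)$ in exponent~$p^2$. In both cases the number is
congruent to $1$ modulo~$p$. Commutation identifies $P/A$ with
$\Hom(A/Z,Z)$, and hence $P$ is transitive on the extensions
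$\lambda\in H^1(A)$ of~$\lambda_0$. It follows that
\[
\kappa_j=\sum_A \Cor_A^P\bigl(\lambda\,(\beta\lambda)^j\bigr)\in H^{2j+1}(P)
\]
does not depend on the extensions chosen. An automorphism of $P$ which
multiplies $\lambda_0$ by $\mu$ multiplies $\kappa_j$ by $\mu^{j+1}$. So
\begin{equation}
\label{eq:invariant}
\text{$\kappa_j$ is $\Aut(P)$-invariant if $p-1$ divides $j+1$.}
\end{equation}

Let $\tP$ be the central product of $P$ and $T$ over~$Z$. Let
$\theta\colon\tP\rightarrow T$ be the character with kernel $P$ which is the
$p$th power map on~$T$. Then $BP\rightarrow B\tP$ is a circle bundle with
Euler class $c_1(\theta)$. We write
$\int\colon H^i(P)\rightarrow H^{i-1}(\tP)$ for integration along the fibre.
By the Gysin sequence, its kernel is the image of restriction from~$\tP$.

Fix a surjection $\z^{2n}\rightarrow V$, and pull back $P$ and $\tP$ to
obtain central extensions
\[
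1\rightarrow Z\rightarrow\Gamma\rightarrow\z^{2n}\rightarrow1\,,\qquad
1\rightarrow T\rightarrow\tG\rightarrow\z^{2n}\rightarrow1\,.
\]
Pullback of cohomology to $\Gamma$ or $\tG$ will also be called restriction.
Again $B\Gamma\rightarrow B\tG$ is a circle bundle, and $\int$ commutes with
restriction. Write $\Lambda_{\z}$ for the exterior algebra
$H^*(\z^{2n},\z)$, and $\Lambda$ for its reduction modulo~$p$. The class
$\omega\in\Lambda^2$ of the first extension is the commutator form of $P$,
and so is nondegenerate. As $n<p$, its power $\omega^n$ spans~$\Lambda^{2n}$.

\begin{lemma}
\label{lemma:lattice}
We have $H^*(B\tG,\z)=\Lambda_{\z}[v]$, where $v$ restricts to $t$ on~$T$.
Moreover $c_1(\theta)$ restricts to $pv+\hat\omega$, where
$\hat\omega\in\Lambda^2_{\z}$ reduces to $\pm\omega$.
\end{lemma}

\begin{proof}
In the integral spectral sequence of the second extension, $d_3(t)$ comes
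from the torsion group $H^3(V,\z)$. Since $\Lambda_{\z}$ is torsion-free,
$d_3(t)=0$ and the spectral sequence collapses.
On $T$ the class $c_1(\theta)$ is $pt$, so it has the form $pv+\hat\omega$.
Finally, $\theta$ and the projection identify $\tG/Z$ with $T\times\z^{2n}$.
The class of $\tG$ as an extension of this group by $Z$ is $\pm t\pm\omega$,
and it inflates to zero. Hence $c_1(\theta)=\pm\omega$ in $H^2(\tG)$.
\end{proof}

\begin{lemma}
\label{lemma:transfer}
For $m\geq0$ the restriction of $\int\kappa_{m+n}$ to $\tG$ is
$\pm\binom{m+n}{n}\omega^nv^m$.
\end{lemma}

\begin{proof}
Set $j=m+n$, and fix $A$ and~$\lambda$. Let $\chi$ be the character of
$\tA=AT$ which is the identity on $T$ and whose first Chern class restricts
to $\beta\lambda$ on~$A$. The circle bundle $BA\rightarrow B\tA$ is pulled
back from $BP\rightarrow B\tP$, so $\int$ commutes with corestriction. Also
$\int\lambda=\pm1$, with a sign which depends only on~$\lambda_0$. Therefore
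$\int\Cor^P_A(\lambda(\beta\lambda)^j)$ is, up to this sign, the reduction of
the integral class
\[
\gamma=\Cor_{\tA}^{\tP}\bigl(c_1(\chi)^j\bigr)\,.
\]
As $T$ is central and $\tA$ has index $p^n$, the restriction of $\gamma$ to
$T$ is $p^nt^j$. Restriction from $\tP$ to $T$ is a rational isomorphism, and
so $\gamma=p^{n-j}c_1(\theta)^j$ in rational cohomology. But $H^*(B\tG,\z)$
is torsion-free. So the restriction of $\gamma$ to $\tG$ is exactly
\[
p^{n-j}(pv+\hat\omega)^j=\sum_{k=0}^n\binom jk p^{n-k}\,\hat\omega^kv^{j-k}\,.
\]
Modulo $p$ only the term $k=n$ remains. It does not depend on $A$, and the
number of subgroups $A$ is $1$ modulo~$p$.
\end{proof}

\section{The action of the centre}
Let $X$ be one of $P$, $\tP$, $\Gamma$, $\tG$. Multiplication
$Z\times X\rightarrow X$ is a homomorphism. Define operators $D_k$ of degree
$-2k$ on $H^*(X)$ by writing the pullback of $c$ as
\[
\sum_{k\geq0}u^k\otimes D_kc \pmod{\lambda_0}\,.
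\]
Then $D_0$ is the identity, and
\[
D_k(cc')=\sum_{i=0}^k D_ic\cdot D_{k-i}c'\,,\qquad
D_lD_k=\binom{k+l}{k}D_{k+l}\,.
\]
For $k>0$ the operator $D_k$ kills all classes inflated from $X/Z$.
The $D_k$ commute with the restriction maps between our four groups. They
also commute with $\int$, because the multiplication maps form a pullback
square with each circle bundle. We have $D_kv^m=\binom mk v^{m-k}$.

Let $H$ be the subalgebra of $H^*(\Gamma)$ on which all $D_k$ with $k>0$
vanish.

\begin{lemma}
\label{lemma:H}
Each $c\in H^*(\Gamma)$ is uniquely of the form $\sum_m h_mv^m$ with
$h_m\in H$. We have $\int H\subseteq\Lambda$ and
$\int c=\sum_m(\int h_m)v^m$. The kernel of $\int$ on $H$ is the subalgebra
$\Lambda/\omega\Lambda$, which is zero in degrees $2n-1$ and above.
\end{lemma}

\begin{proof}
Suppose that $c\neq0$, and take $k$ maximal with $D_kc\neq0$. Then $D_kc$
lies in~$H$, and $c-v^kD_kc$ is killed by $D_l$ for all $l\geq k$. Existence
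follows by induction. For uniqueness apply $D_m$, where $m$ is maximal with
$h_m\neq0$.

In $H^*(\tG)=\Lambda[v]$ the common kernel of the $D_k$ with $k>0$ is
$\Lambda$, so $\int H\subseteq\Lambda$. The formula for $\int c$ is the
projection formula. By the Gysin sequence and Lemma~\ref{lemma:lattice}, the
kernel of $\int$ on $H^*(\Gamma)$ is $(\Lambda/\omega\Lambda)[v]$.

Write $\omega=\sum a_ib_i$ in a symplectic basis. Since $n\geq2$, each
monomial of degree at least $2n-1$ has the form $a_ib_iy$, where $y$ is
divisible by $a_l$ or $b_l$ for every $l\neq i$. It therefore equals
$\omega y$.
\end{proof}

\noindent
We call $h_m$ the $m$th \emph{coefficient} of $c$, or of any class in
$H^*(P)$ which restricts to~$c$. The operators $D_k$ will reduce questions
about coefficients to low degrees, where they are easy.

\begin{lemma}
\label{lemma:low}
The operator $D_1$ vanishes on $H^i(\tP)$ for $i\leq2n+1$, and $D_1^2$
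vanishes on $H^i(P)$ for $i\leq 2n+2$.
\end{lemma}

\begin{proof}
Write $H^*(V)=\Lambda(a_i,b_i)\otimes\f[x_i,y_i]$, where $x_i=\beta a_i$ and
$y_i=\beta b_i$. The extension class of $P$ is $\sum a_ib_i$ plus a linear
form in the $x_i,y_i$. So in the spectral sequence of
$BT\rightarrow B\tP\rightarrow BV$ we have $E_3=H^*(V)[t]$ and
\[
d_3(t)=\pm z\,,\qquad z=\sum_i(x_ib_i-y_ia_i)\,.
\]
Multiplication by $z$ makes $H^*(V)$ the Koszul complex of the regular
sequence $x_1,\dots,x_n,y_1,\dots,y_n$. Its cohomology is one-dimensional,
and lies in degree~$2n$. As $d_3(t^j)=\pm jzt^{j-1}$, we obtain
$E_4^{s,2j}=0$ whenever $1\leq j\leq p-2$ and $s\neq2n$.

If $s+2j\leq 2n+1$ and $j\geq1$, then $s<2n$ and $j\leq n\leq p-2$. Hence
every class in $H^*(\tP)$ of degree at most $2n+1$ is inflated from $V$, and
is killed by~$D_1$.

Now let $c\in H^*(P)$ have degree at most $2n+2$. Then
$\int D_1c=D_1\int c=0$. So $D_1c$ is the restriction of a class in
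$H^*(\tP)$ of degree at most $2n$, and $D_1^2c=0$.
\end{proof}

\begin{proposition}
\label{prop:shape}
Let $c\in H^*(P)$ be homogeneous, and suppose that its coefficient $h_m$ is
nonzero.
\begin{enumerate}
\item If $m\not\equiv0 \pmod p$, then either $\int h_m=0$ or $h_m$ has degree
$2n+1$.
\item If $m\not\equiv0,1\pmod p$, then $h_m$ has degree $2n+1$.
\item If $h_m$ has degree $0$, then either $m=0$ or $m\geq p^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be the degree of $h_m$. By Lemma~\ref{lemma:H} we have $d\leq 2n+1$.

(1) Suppose that $d\leq2n$. The class $D_{m-1}\int c$ has degree
$d+1\leq2n+1$, and so is killed by~$D_1$. In its restriction to $\tG$, the
coefficient of $v$ is $m\int h_m$. Hence $\int h_m=0$.

(2) Suppose that $d\leq2n-2$. The class $D_{m-2}c$ has degree
$d+4\leq2n+2$, and so is killed by~$D_1^2$. Its second coefficient is
$\binom m2h_m$, so $m(m-1)h_m=0$, a contradiction. Therefore $d\geq2n-1$.
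Then $\int h_m\neq0$ by Lemma~\ref{lemma:H}, and (1) applies.

(3) Here $c$ has degree $2m$. Elements of $H$ of positive even degree
restrict trivially to $Z$, because $D_ku^k=1$. So $c$ restricts to $Z$ as a
nonzero multiple of~$u^m$. Pick a maximal elementary abelian subgroup $A$,
and an extension $\lambda$ of $\lambda_0$ to~$A$. Modulo nilpotents, the
restriction of $c$ to $A$ is a polynomial $F(\beta\lambda)$ of degree $m$
over the symmetric algebra on $\beta H^1(A/Z)$. It is $P$-invariant, and $P$
acts by the translations $\beta\lambda\mapsto\beta\lambda+e$ with
$e\in\beta H^1(A/Z)$. Thus $F-F(0)$ has $p^n$ distinct roots in an integral
domain. So $m=0$ or $m\geq p^n$.
\end{proof}

\noindent
For $m\geq0$ define a linear map
\[
\phi_m\colon H^{2m+2n+1}(P)\longrightarrow\Lambda^{2n}\,,\qquad
\phi_m(c)=\textstyle\int h_m\,.
\]

\begin{corollary}
\label{coroll:indec}
Suppose that $m<p^n$ and $m\not\equiv0,1\pmod p$. Then $\phi_m$ vanishes on
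every product of two classes of positive degree.
\end{corollary}

\begin{proof}
Let the two classes have coefficients $h'_i$ and $h''_j$. The value of
$\phi_m$ on the product is the sum of the terms $\int h'_ih''_j$ with $i+j=m$.
Suppose that one of these terms is nonzero. The degrees of $h'_i$ and $h''_j$
add up to $2n+1$.

If $h''_j$ has degree $0$, then $j>0$ since the second class has positive
degree. As $j\leq m<p^n$, this contradicts Proposition~\ref{prop:shape}(3).
The same applies to~$h'_i$. So neither coefficient has degree $2n+1$, and by
part (2) each of $i,j$ is $0$ or $1$ modulo~$p$. The condition on $m$ forces
$i\equiv j\equiv1$. By part (1), both coefficients lie in the kernel
of~$\int$. This kernel is a subalgebra, so $\int h'_ih''_j=0$ after all.
\end{proof}

\section{Stability conditions}
If $P$ is a Sylow $p$-subgroup of $G$, we identify $H^*(G)$ with its image in
$H^*(P)$. Following Evens and Priddy~\cite{EP}, let $I(P)$ be the
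intersection of these images over all such~$G$: the ring of universally
stable elements. Our main result is the following.

\begin{theorem}
\label{theorem:main}
Let $P$ be extraspecial of order $p^{1+2n}$, with $n\geq2$ and $p\geq n+3$.
\begin{enumerate}
\item The ring $H^*(P)$ has an indecomposable element in degree $2m+2n+1$ for
every $m$ with $0\leq m<p^n$ whose residue modulo $p$ lies between $2$ and
$p-n-1$. So it needs at least $(p-n-2)p^{n-1}$ generators.
\item Let $R$ be $I(P)$, or $H^*(G)$ for any finite group $G$ with Sylow
$p$-subgroup~$P$. Then $R$ has an indecomposable element in each of these
degrees for which $p-1$ divides $m+n+1$. So it needs at least
\[
(p-n-2)\,\frac{p^{n-1}-1}{p-1}
\]
generators.
\end{enumerate}
\end{theorem}

\begin{proof}
For such $m$, none of $m+1,\dots,m+n$ is divisible by~$p$. Hence
\[
\phi_m(\kappa_{m+n})=\pm\binom{m+n}{n}\omega^n\neq0
\]
by Lemma~\ref{lemma:transfer}. By Corollary~\ref{coroll:indec}, the class
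$\kappa_{m+n}$ is indecomposable in $H^*(P)$, and therefore in every graded
subalgebra which contains it. This proves~(1).

If $p-1$ divides $m+n+1$, then $\kappa_{m+n}$ is $\Aut(P)$-invariant
by~\eqref{eq:invariant}. As $n\geq2$, the group $P$ is a Swan group by the
main theorem of~\cite{GM}. So $\kappa_{m+n}$ lies in $I(P)$, and hence
in~$R$. To count these degrees write $m=r+pk$, with $2\leq r\leq p-n-1$ and
$0\leq k<p^{n-1}$. For each $r$ the divisibility condition prescribes $k$
modulo $p-1$, which leaves at least $(p^{n-1}-1)/(p-1)$ values.
\end{proof}

\begin{remark}
The hypothesis on $p$ is used in Lemma~\ref{lemma:low}, and to ensure that
$\binom{m+n}{n}\omega^n$ is nonzero. For $n\geq p$ we have $\omega^n=0$, and
our argument says nothing about the number of generators as $n$ grows with
$p$ fixed.
\end{remark}

\noindent
From now on $P$ is an arbitrary finite $p$-group, still with $p$ odd.
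Ogawa~\cite{Ogawa} observed that $I(P)\subseteq H^*(P)^{O^p(\Out(P))}$, and
equality holds if $P$ is a Swan group: see~\cite[\S3]{GM}. We prove the
converse. The Chern classes we use are modelled on the one which Green and
Minh use for the exceptional extraspecial groups.

\begin{theorem}
\label{theorem:swan}
Let $p$ be odd, and let $P$ be a Sylow $p$-subgroup of a finite group~$G$.
If every homogeneous $\Aut(P)$-invariant in $H^*(P)$ has a power in $H^*(G)$,
then $N_G(P)$ controls $p$-fusion in~$G$.
Consequently, $P$ is a Swan group if and only if
$I(P)=H^*(P)^{O^p(\Out(P))}$.
\end{theorem}

\begin{lemma}
\label{lemma:D}
Let $D$ be maximal among the characteristic subgroups of $P$ of exponent
dividing~$p$. Then $D$ contains every element of order $p$ in $C_P(D)$.
\end{lemma}

\begin{proof}
Set $K=C_P(D)$ and $K_0=\Omega_1(Z_2(K))$. Since $p$ is odd, $K_0$ has
exponent dividing $p$, and hence so does the characteristic subgroup $DK_0$.
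Therefore $K_0\leq D\cap K\leq Z(K)$. A normal elementary abelian subgroup of
$K$ which properly contained $K_0$ would meet $Z_2(K)$ in more than $K_0$.
So $K_0$ is a maximal normal elementary abelian subgroup of~$K$. For odd $p$,
such a subgroup contains every element of order $p$ in its centralizer, by a
theorem of Alperin \cite[III.12.1]{Huppert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:swan}]
Let $K$ be a proper characteristic subgroup of $P$, and set $q=|P:K|/p$.
Let $\rho$ be the regular representation of $P/K$, inflated to~$P$. Then
$\eta=c_{q(p-1)}(\rho)$ is $\Aut(P)$-invariant. Let $x\in P$ have order~$p$.
If $x\in K$, then $\eta$ restricts to zero on $\langle x\rangle$. If not,
then the total Chern class of $\rho$ restricts to
$(1-w^{p-1})^q=1-w^{q(p-1)}$, where $w$ generates $H^2(\langle x\rangle)$.
In this case the restriction of $\eta$ is not nilpotent. As a power of $\eta$
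is stable, no element of order $p$ in $K$ is $G$-conjugate to an element of
$P-K$.

Take $D$ as in Lemma~\ref{lemma:D}, and set $E_i=D\cap Z_i(P)$. We have shown
that $D$ and all the $E_i$ are strongly closed in~$P$.

Suppose that $N_G(P)$ does not control fusion. By Alperin's fusion theorem
\cite[I.3.5]{AKO}, there is a proper subgroup $Q$ of $P$ with $C_P(Q)\leq Q$
and $O_p(\Aut_G(Q))=\Inn(Q)$. The series formed by $Q$ and the $Q\cap E_i$
is $\Aut_G(Q)$-invariant. The elements of $\Aut_G(Q)$ which centralize all
its factors form a normal $p$-subgroup \cite[5.3.2]{Gorenstein}, and so they
are inner. They include the automorphisms induced by $N_D(Q)$. Hence
$N_D(Q)\leq Q$, which means that $D\leq Q$.

Now let $L$ be the normal subgroup of $\Aut_G(Q)$ which centralizes all the
$E_i/E_{i-1}$. It contains $\Aut_P(Q)$. Let $\alpha\in L$ have order prime
to~$p$. Then $\alpha$ centralizes $D$, and so $[Q,\alpha]\leq C_Q(D)$. By
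Lemma~\ref{lemma:D}, it also centralizes $\Omega_1(C_Q(D))$. Since $p$ is
odd, it centralizes $C_Q(D)$ \cite[5.3.10]{Gorenstein}. So $\alpha$
centralizes both factors of the series $Q\geq C_Q(D)\geq1$, and $\alpha=1$.
Therefore $L$ is a normal $p$-subgroup, and $\Aut_P(Q)=\Inn(Q)$. This gives
$N_P(Q)=Q$, which is impossible for a proper subgroup of~$P$.

Finally, suppose that $I(P)=H^*(P)^{O^p(\Out(P))}$. Then the hypothesis of
the first part holds for every $G$ with Sylow $p$-subgroup~$P$. So $N_G(P)$
controls fusion, and $H^*(G)=H^*(N_G(P))$ by the stable elements theorem.
The other implication was noted above.
\end{proof}

\begin{remark}
Benson, Grodal and Henke~\cite{BGH} proved that for odd $p$, a subgroup of
index prime to $p$ controls fusion if restriction to it is an
$F$-isomorphism. For the subgroup $N_G(P)$, Theorem~\ref{theorem:swan} shows
that it suffices to test the $\Aut(P)$-invariants. These do not depend on
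$G$, and need not be the cohomology of any finite group. The step $D\leq Q$
is the usual argument for a central series of strongly closed subgroups
\cite[I.4.6]{AKO}. Our proof does not cover $p=2$.
\end{remark}

\end{document}
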